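\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title[Optimal regularity for the Signorini problem]{A Short Proof of Optimal Regularity for the Signorini Problem and its Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Mathematics Subject Classification.} Primary 35R35, Secondary 35B65, 74M15.}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{abstract}
We give a short proof of Andersson's theorem that minimizers of
\[
J(\bu)=\int_{B_1^+}|\nabla\bu+(\nabla\bu)^T|^2+\lambda\,\dv(\bu)^2,\qquad\lambda\ge0,
\]
under the constraint $u^n\ge0$ on $\{x_n=0\}$ belong to $C^{1,1/2}(B_{1/2}^+)$, and that the free boundary is a $C^{1,\alpha}$ graph near non-degenerate points. We obtain $\alpha=1/2$, in every dimension.

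An explicit local formula turns $\bu$ into a solution $v$ of the scalar thin obstacle problem. No regularity theory for that problem is quoted. We show directly that $T=(\partial_nv)^2-|\nabla'v|^2$ is of class $C^{1,1/2}$. On the boundary $\partial_nv=-\sqrt{T^+}$, which gives the exponent $1/2$, and near a non-degenerate point the free boundary is a regular level set of $T$. There are no blow-ups in the proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and $\lambda\ge0$. Suppose that $\bu=(u^1,\dots,u^n)$ minimizes
\[
J(\bu)=\int_{B_1^+}|\nabla\bu+(\nabla\bu)^T|^2+\lambda\,\dv(\bu)^2
\]
among the maps in $W^{1,2}(B_1^+;\R^n)$ that have given values on the curved part of $\partial B_1^+$ and satisfy $u^n\ge0$ on the flat part $B_1'$. Put
\[
k=\frac{\lambda+2}{2},\qquad S(\bu)=\nabla\bu+(\nabla\bu)^T+(k-1)\dv(\bu)I.
\]
The first variation of $J$ gives
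\begin{equation}\label{VI}
\int_{B_1^+}S(\bu):\nabla\bphi\ge0
\end{equation}
for all $\bphi\in W^{1,2}(B_1^+;\R^n)$ that vanish near $\partial B_1$ and have $u^n+\varphi^n\ge0$ on $B_1'$. By a \emph{solution to the Signorini problem} we mean any $\bu\in W^{1,2}(B_1^+;\R^n)$ that satisfies \eqref{VI} and has $u^n\ge0$ on $B_1'$. With $S=S(\bu)$, the Euler--Lagrange equations read
\begin{align}
\dv S=\Delta\bu+k\nabla\dv(\bu)&=0&&\text{in }B_1^+,\label{Lame}\\
S_{in}&=0&&\text{on }B_1'\text{ for }i<n,\label{shear}\\
u^n\ge0,\quad S_{nn}\le0,\quad u^nS_{nn}&=0&&\text{on }B_1'.\label{contact}
\end{align}
They describe an isotropic elastic body in frictionless contact with a rigid plane. The contact set $\Lambda=\{x\in B_1':u^n(x)=0\}$ is one of the unknowns. Its boundary relative to $B_1'$ is the free boundary $\Gamma$.

\medskip
\noindent\textbf{Mathematical Background.}
Kinderlehrer \cite{K} proved H\"older continuity of $\nabla\bu$ for $n=2$, and Schumann \cite{Sch} did so in all dimensions. The sharp exponent $1/2$, and the $C^{1,\alpha}$ regularity of $\Gamma$ near non-degenerate points, are due to Andersson \cite{A}. He classifies blow-ups of the system and then runs a long linearization and improvement of flatness argument.

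The shortest earlier proof that we know is that of R\"uland and Shi \cite{RS}, which builds on Schumann's work. They compute a Dirichlet-to-Neumann map of the Lam\'e system by Fourier transform and find a multiple of $(-\Delta)^{1/2}$. After cutting off the solution and solving auxiliary boundary value problems, they arrive at an obstacle problem for the half-Laplacian with a nonzero obstacle. The known regularity theory of that problem is then quoted. Their paper also treats body forces and higher regularity of $\Gamma$, which we do not consider.

The scalar theory is itself substantial. The $C^{1,1/2}$ estimate of Athanasopoulos and Caffarelli \cite{AC} uses semiconvexity, a preliminary $C^{1,\alpha}$ estimate and a monotonicity formula tailored to the problem. Later proofs use Almgren's frequency with a classification of blow-ups \cite{ACS,CSS,FR}, or an epiperimetric inequality \cite{Car}. For the free boundary, \cite{ACS,CSS} first prove Lipschitz regularity and then apply a boundary Harnack principle.

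\medskip
The present proof replaces both the reduction and the scalar theory. It has three steps.

First, reflection of harmonic functions in $B_1^+$ produces a solution $v$ of the scalar problem with \emph{zero} obstacle such that $v=u^n$ on $B_1'$. Representing a half space without shear traction by one harmonic function is classical in contact mechanics (see \cite{GZ}), and it is used for global solutions in \cite{A}. Section \ref{secred} contains a local version.

Second, if a tangential direction $e$ is orthogonal to $\nabla v(y)$, then $|\nabla\partial_ev(y)|\le C$. Hence at each point the Hessian of $v$ is bounded, except for one $2\times2$ block. This follows from the Alt--Caffarelli--Friedman inequality. The device of applying that inequality to derivatives orthogonal to the gradient is due to Shahgholian \cite{Sh}, who used it for $C^{1,1}$ estimates in semilinear problems.

Third, we consider
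\[
T=(\partial_nv)^2-|\nabla'v|^2 .
\]
For $n=2$ it is classical that the square of the complex gradient of $v$ continues holomorphically across the boundary (see \cite{L}), so $T$ is harmonic. In higher dimensions $\Delta T$ is a quadratic form in $D^2v$. By the second step, however, it grows only \emph{linearly} in $D^2v$. Potential estimates then show that $T\in C^{1,1/2}$, and both theorems can be read off from this. We have not seen this argument before, even for the scalar problem.

Apart from textbook linear theory, we quote only Korn's inequality and the Alt--Caffarelli--Friedman inequality. The latter is a general statement about subharmonic functions. It rests on the theorem of Friedland and Hayman \cite{FH}, which is an ingredient of \cite{A} as well. One aim of \cite{A} was to avoid maximum principle methods. We do not share that aim, and our reduction, like that of \cite{RS}, depends on isotropy.

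\medskip
\noindent\textbf{Main Regularity Theorem.} {\sl There is a constant $C=C(n,\lambda)$ such that every solution $\bu$ to the Signorini problem in $B_1^+$ satisfies
\[
\|\bu\|_{C^{1,1/2}(B_{1/2}^+)}\le C\|\bu\|_{L^2(B_1^+)}.
\]}

The proof is completed in Section \ref{secreg}. The result on the free boundary is Theorem \ref{FB} in Section \ref{secfb}.

\medskip
\noindent\textbf{Notation.}
We write $x=(x',x_n)$, $\Pi=\{x_n=0\}$, $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\Pi$. A prime on $\nabla$, $\dv$ or $\Delta$ restricts the operator to the variables $x'$. Vector fields are set in bold face and their components carry superscripts. Subscripts on the scalar function $v$ denote derivatives. We put $f^\pm=\max(\pm f,0)$, and $C^s=C^{1,s-1}$ for $1<s<2$.

\section{Conventions and Tools}

Positive multiples of solutions are solutions, so we assume that $\|\bu\|_{L^2(B_1^+)}\le1$.

We say that a bound holds \emph{locally} if for every $\rho<1$ it holds in $B_\rho^+$ (or in $B_\rho$ or $B_\rho'$, as appropriate). The constant may depend only on $\rho$, $n$, $\lambda$, the exponents involved and the constants in the hypotheses. Since $\rho$ is arbitrary, we shrink it from one step to the next without comment. Boundary values are traces until continuity has been proved. Recall that for $f\in W^{1,2}$ the slices $f(\cdot,t)$ converge to the trace in $L^2_{\rm loc}$ as $t\to0$.

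\medskip
\noindent\textbf{Korn's inequality} \cite[Section 6.3]{Ci}. {\sl If $\bphi\in W^{1,2}(B_1^+;\R^n)$ vanishes near $\partial B_1$, then $\|\nabla\bphi\|_{L^2}\le C(n)\|\nabla\bphi+(\nabla\bphi)^T\|_{L^2}$.}

\medskip
\noindent\textbf{The Alt--Caffarelli--Friedman inequality} (\cite{ACF}, see also \cite[Section 2.2]{PSU}). {\sl Let $z$ be continuous in $B_{r_0}(y)$, and let $z^+$ and $z^-$ be subharmonic there. Then for $0<r\le r_0/2$
\begin{equation}\label{ACF}
\prod_{\pm}\frac1{r^2}\int_{B_r(y)}\frac{|\nabla z^\pm|^2}{|x-y|^{n-2}}\,dx\le C(n,r_0)\,\|z\|_{L^2(B_{r_0}(y))}^4 .
\end{equation}}

We also need the following routine estimates for the Laplacian. Their proofs are recalled in the appendix.

\begin{lem}\label{linear}
All bounds in this lemma are local. Let $\Delta T=g$ in $B_1$ in the sense of distributions, with $\|T\|_{L^1}+\|g\|_{L^1}\le C$.
\begin{enumerate}
\item[(a)] Let $0<s<2$, $s\ne1$. If $\int_{B_r(x)\cap B_\rho}|g|\le Cr^{n-2+s}$ for all $x$ and all $r\le1$, then $\|T\|_{C^s}\le C$.
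\item[(b)] Let $\frac12\le\kappa<1$. If $|g(x)|\le C|x|^{\kappa-1/2}|x_n|^{-1/2}$, then $|\nabla T(x)-\nabla T(0)|\le C|x|^\kappa$.
\end{enumerate}
Let $f$ be harmonic in $B_1^+$, locally in $W^{1,2}$, with $\|f\|_{L^2}\le C$. Let $f_0$ be its trace, and let $0<\alpha<1$.
\begin{enumerate}
\item[(c)] If $\|f_0\|_{C^\alpha}\le C$, then $|\nabla f(x)|\le Cx_n^{\alpha-1}$.
\item[(d)] If $|f_0(x')|\le C|x'|^\alpha$, then $|f(x)|\le C|x|^\alpha$.
\end{enumerate}
\end{lem}

\section{Weak Regularity}

The only a priori information that we need about $\bu$ is the standard $W^{2,2}$ bound. Note first that \eqref{VI} implies \eqref{Lame} in the sense of distributions. Therefore $\dv(\bu)$ is harmonic and $\bu$ is biharmonic. In particular $\bu$ is smooth in $B_1^+$, and on compact subsets its derivatives are bounded in terms of its $L^2$ norm.

\begin{lem}\label{W22}
Locally $\|\bu\|_{W^{2,2}}\le C$, and \eqref{shear} and \eqref{contact} hold almost everywhere.
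\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$. Let $\tilde\bu$ be either $0$ or $\bu(\cdot+te)$, where $e\in\Pi$ and $t$ is small, and put $\bz=\tilde\bu-\bu$. Test \eqref{VI} for $\bu$ with $\eta^2\bz$ and for $\tilde\bu$ with $-\eta^2\bz$. Adding the results gives $\int a(\nabla\bz,\nabla(\eta^2\bz))\le0$, where $a$ is the symmetric form
\[
a(X,Y)=(X+X^T):Y+(k-1)\tr X\tr Y .
\]
With $Z=\bz\otimes\nabla\eta$ we have
\[
a(\nabla\bz,\nabla(\eta^2\bz))=a(\nabla(\eta\bz),\nabla(\eta\bz))-a(Z,Z).
\]
Since $a(X,X)\ge\frac12|X+X^T|^2$, Korn's inequality yields $\|\nabla(\eta\bz)\|_{L^2}\le C\|Z\|_{L^2}$.

The choice $\tilde\bu=0$ bounds $\nabla\bu$ locally in $L^2$. The other choice then bounds $\nabla\partial_i\bu$ for $i<n$, by difference quotients. Equation \eqref{Lame} expresses $\partial_n^2\bu$ through these derivatives. We may now integrate by parts in \eqref{VI} and get $\int_{B_1'}Se_n\cdot\bphi\le0$. The test functions $\pm\eta e_i$ with $i<n$, $\eta e_n$ and $\pm\eta u^ne_n$ give \eqref{shear} and \eqref{contact}.
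\end{proof}

\section{Local Reduction of the System}\label{secred}

We say that $v$ solves the \emph{thin obstacle problem} if $v\in W^{2,2}(B_\rho^+)$ for all $\rho<1$ and
\begin{equation}\label{thin}
\Delta v=0\ \text{ in }B_1^+,\qquad v\ge0,\quad v_n\le0,\quad vv_n=0\ \text{ a.e. on }B_1'.
\end{equation}

\begin{prop}\label{reduction}
Let $\theta=k/(k+1)$. There are a solution $v$ of the thin obstacle problem and a vector field $\bR\in C^\infty(B_1;\R^n)$ such that $v=u^n$ on $B_1'$ and
\begin{equation}\label{repr}
\partial_n\bu=(2-\theta)v_ne_n-\nabla v-\theta x_n\nabla v_n+\bR\qquad\text{in }B_1^+.
\end{equation}
Locally $\|v\|_{W^{2,2}}+\|\bR\|_{C^2}\le C$.
\end{prop}

\begin{proof}
Let $d=\dv(\bu)$ and define
\[
w=u^n+\frac k2x_nd,\qquad \bF=Se_n+kx_n\nabla d .
\]
Here $Se_n=\partial_n\bu+\nabla u^n+(k-1)de_n$. Since $\Delta\bu=-k\nabla d$, and $\Delta(x_nf)=2\partial_nf$ for harmonic $f$, both $w$ and $\bF$ are harmonic. Direct differentiation, with $\dv(Se_n)=0$, gives
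\begin{gather}
\dv\bF=k\partial_nd,\qquad F^n=2\partial_nw-d,\label{id1}\\
\partial_n\bu=\bF-\nabla w+\Big(1-\frac k2\Big)de_n-\frac k2x_n\nabla d.\label{id2}
\end{gather}

The terms with a factor $x_n$ do not affect traces. Indeed, let $f$ be harmonic and locally in $L^2$. Apply Caccioppoli's inequality with the cut-off $\eta\,(x_n-t)^+$, where $\eta\in C_c^\infty(B_1)$, and let $t\to0$. This bounds $x_nf$ locally in $W^{1,2}$. Its trace is zero, because $t^{-1}\int_{B_\rho^+\cap\{x_n<t\}}|x_nf|^2\to0$. We use this for $d$ and its first derivatives. By Lemma \ref{W22}, locally $\|w\|_{W^{2,2}}+\|\bF\|_{W^{1,2}}\le C$, and on $B_1'$ we have $w=u^n$ and $\bF=Se_n$.

By \eqref{shear}, the components $F^1,\dots,F^{n-1}$ vanish on $B_1'$. They therefore extend to harmonic functions in $B_1$ that are odd in $x_n$. By \eqref{id1}, the harmonic function
\[
h=F^n-kd
\]
satisfies $\partial_nh=-\sum_{i<n}\partial_iF^i$. Integrating in $x_n$, we see that $h$ is smooth up to $B_1'$, and that $\partial_nh=0$ there. So $h$ extends to an even harmonic function in $B_1$. Then $H(x)=\int_0^{x_n}h(x',t)\,dt$ is harmonic in $B_1$, since $\Delta H=\partial_nh(x',0)=0$. By interior estimates, the derivatives of every order of $h$, $H$ and $F^1,\dots,F^{n-1}$ are locally bounded.

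Now set
\[
v=w+\frac1{2k}H .
\]
This function is harmonic and equals $u^n$ on $B_1'$. By \eqref{id1},
\[
2kv_n=k(F^n+d)+h=(k+1)F^n .
\]
Thus $2\theta v_n=F^n$, which equals $S_{nn}$ on $B_1'$, and \eqref{thin} follows from \eqref{contact}. Finally, substitute
\[
F^n=2\theta v_n,\qquad d=2(1-\theta)v_n-\frac hk,\qquad w=v-\frac H{2k}
\]
into \eqref{id2}. We obtain \eqref{repr} with
\[
\bR=(F^1,\dots,F^{n-1},0)+\frac1{2k}\nabla H+\Big(\frac12-\frac1k\Big)he_n+\frac12x_n\nabla h.\qedhere
\]
\end{proof}

\section{Estimates for the Tangential Gradient}

From here through Proposition \ref{scalar}, $v$ is any solution of the thin obstacle problem with $\|\nabla v\|_{L^2}\le C$ locally. No other bound on $v$ enters the constants. For a unit vector $e\in\Pi$ and small $t>0$ let
\[
z_t(x)=\frac{v(x+te)-v(x)}t,
\]
extended evenly in $x_n$ to $B_{1-t}$. These functions are locally bounded in $L^2$, uniformly in $t$.

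\begin{lem}\label{sub}
The functions $z_t^+$ and $z_t^-$ are continuous and subharmonic in $B_{1-t}$. Moreover, locally
\begin{equation}\label{morrey}
\int_{B_r(x)\cap B_\rho^+}|D^2v|^2\le Cr^{n-2}\qquad\text{for all $x$ and all }r\le1 .
\end{equation}
\end{lem}

\begin{proof}
Write $z=z_t$. By \eqref{thin}, on $B_{1-t}'$ we have
\[
t^2z\,\partial_nz=-v(x+te)v_n(x)-v(x)v_n(x+te)\ge0 .
\]
Let $0\le\varphi\in C_c^\infty(B_{1-t})$ and $\chi_\varepsilon=\min(z^+/\varepsilon,1)$. Since $\nabla z\cdot\nabla\chi_\varepsilon\ge0$,
\[
\int_{B_{1-t}^+}\chi_\varepsilon\nabla z\cdot\nabla\varphi\le\int_{B_{1-t}^+}\nabla z\cdot\nabla(\varphi\chi_\varepsilon)=-\int_{B_{1-t}'}\varphi\chi_\varepsilon\,\partial_nz\le0 .
\]
Let $\varepsilon\to0$ and add the same inequality for the reflection of $\varphi$. This shows that $z^+$ is subharmonic. The same argument applies to $-z$.

The mean value inequality now gives $|z_t|\le C$ locally, and hence $|\nabla'v|\le C$. The slices $v(\cdot,x_n)$ are thus locally equi-Lipschitz, so they converge locally uniformly to the trace. Therefore $v$ is continuous up to $B_1'$, and $z_t$ is continuous.

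Caccioppoli's inequality for the bounded subharmonic functions $z_t^\pm$ gives $\int_{B_r(x)\cap B_\rho}|\nabla z_t|^2\le Cr^{n-2}$. Letting $t\to0$ and using $v_{nn}=-\Delta'v$, we get \eqref{morrey}.
\end{proof}

The next lemma says that the singular part of $D^2v$ is two-dimensional.

\begin{lem}\label{key}
Let $y\in B_\rho^+$, and let $e\in\Pi$ be a unit vector with $\partial_ev(y)=0$. Then
\begin{equation}\label{bounded}
|\nabla\partial_ev(y)|\le C,
\end{equation}
where $C$ is independent of $y$ and $e$. Consequently, locally
\begin{equation}\label{twod}
|D^2v|\le C(1+|\nabla v_n|),\qquad \Big|v_{nn}^2-\sum_{i,j<n}v_{ij}^2\Big|\le C(1+|v_{nn}|).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\nabla\partial_ev(y)\ne0$. Apply \eqref{ACF} to $z_t$ with $r_0=(1-\rho)/2$. For $r<\min(y_n,r_0/2)$ it gives
\[
\prod_\pm r^{-n}\int_{B_r(y)\cap\{\pm z_t>0\}}|\nabla z_t|^2\le C .
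\]
As $t\to0$ we have $z_t\to\partial_ev$ in $C^1(\overline{B_r(y)})$. By Fatou's lemma, the same bound holds with $\partial_ev$ in place of $z_t$. Near $y$ the zero set of $\partial_ev$ is a smooth hypersurface through $y$. So as $r\to0$ each factor tends to $\frac12|B_1|\,|\nabla\partial_ev(y)|^2$. This proves \eqref{bounded}.

The inequalities \eqref{twod} are invariant under rotations of $\Pi$. To prove them at $y$, choose coordinates in which $v_j(y)=0$ for $1<j<n$. By \eqref{bounded}, every entry of $D^2v(y)$ is bounded, except possibly $v_{11}$, $v_{1n}=v_{n1}$ and $v_{nn}$. Since $v$ is harmonic, $v_{11}+v_{nn}$ is bounded too. The first inequality follows, and so does the second, because
\[
v_{nn}^2-\sum_{i,j<n}v_{ij}^2=(v_{nn}+v_{11})(v_{nn}-v_{11})+O(1).\qedhere
\]
\end{proof}

\section{Optimal Regularity of Solutions}\label{secreg}

We now turn to the function
\[
T=v_n^2-|\nabla'v|^2,
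\]
which we extend evenly in $x_n$ to $B_1$.

\begin{lem}\label{Tlem}
Almost everywhere on $B_1'$,
\begin{equation}\label{roots}
v_n=-\sqrt{T^+},\qquad|\nabla'v|=\sqrt{T^-}.
\end{equation}
In the whole ball $B_1$ we have $\Delta T=g$ in the sense of distributions, where $g$ is an even function that locally satisfies
\begin{equation}\label{gbound}
|g|\le C(1+|v_{nn}|).
\end{equation}
\end{lem}

\begin{proof}
The trace of $v$ lies in $W^{1,2}_{\rm loc}(B_1')$, and its gradient is the trace of $\nabla'v$. This gradient vanishes almost everywhere on $\{v=0\}$, while $v_n=0$ almost everywhere on $\{v>0\}$. Hence
\begin{equation}\label{product}
v_n\nabla'v=0\qquad\text{a.e. on }B_1'.
\end{equation}
Together with $v_n\le0$, this gives \eqref{roots}.

Locally $T\in W^{1,1}$, and in $B_1^+$ we compute
\begin{gather*}
g:=\Delta T=2|\nabla v_n|^2-2\sum_{i<n}|\nabla v_i|^2=2\Big(v_{nn}^2-\sum_{i,j<n}v_{ij}^2\Big),\\
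\partial_nT=-2v_n\Delta'v-2\nabla'v\cdot\nabla'v_n=-2\dv'(v_n\nabla'v).
\end{gather*}
The first line and \eqref{twod} give \eqref{gbound}. By the second line, for $\varphi\in C_c^\infty(B_1)$,
\[
\int_{\{x_n>t\}}(\nabla T\cdot\nabla\varphi+g\varphi)=-\int_{\{x_n=t\}}\varphi\,\partial_nT=-2\int_{\{x_n=t\}}v_n\nabla'v\cdot\nabla'\varphi .
\]
By \eqref{product}, the right-hand side tends to $0$ as $t\to0$. Adding the same identity for the reflection of $\varphi$, we get $\Delta T=g$ in $B_1$.
\end{proof}

\begin{prop}\label{scalar}
Locally $|D^2v|\le Cx_n^{-1/2}$ and $\|T\|_{C^{1,1/2}}\le C$.
\end{prop}

\begin{proof}
We apply Lemma \ref{linear}(a) three times. All bounds are local, and we use that $\int_{B_r(x)}|y_n|^{-\gamma}\,dy\le Cr^{n-\gamma}$ for $0<\gamma<1$.

By \eqref{gbound}, \eqref{morrey} and the Cauchy--Schwarz inequality,
\[
\int_{B_r(x)\cap B_\rho}|g|\le Cr^{n-1}\le Cr^{n-3/2}.
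\]
So $\|T\|_{C^{1/2}}\le C$. By \eqref{roots}, the trace of $v_n$ is bounded in $C^{1/4}$. Lemma \ref{linear}(c) then gives $|\nabla v_n|\le Cx_n^{-3/4}$.

Now \eqref{gbound} gives $|g|\le C|x_n|^{-3/4}$, so $\|T\|_{C^{1,1/4}}\le C$. In particular $T$ is Lipschitz. By \eqref{roots}, the trace of $v_n$ is bounded in $C^{1/2}$. Lemma \ref{linear}(c) gives $|\nabla v_n|\le Cx_n^{-1/2}$, and \eqref{twod} extends this bound to $D^2v$.

Finally $|g|\le C|x_n|^{-1/2}$, so $\|T\|_{C^{1,1/2}}\le C$.
\end{proof}

\begin{proof}[Proof of the Main Regularity Theorem]
Take $v$ from Proposition \ref{reduction}. Proposition \ref{scalar} and interior estimates for harmonic functions give, locally,
\[
|D^3v|+x_n|D^4v|\le Cx_n^{-3/2}.
\]
Differentiating \eqref{repr} twice, we find $|\partial_nD^2\bu|\le Cx_n^{-3/2}$. Let $x\in B_\rho^+$ and $r_0=(1-\rho)/2$. At the interior point $x+r_0e_n$, the quantities $\bu$, $\nabla\bu$ and $D^2\bu$ are bounded by $C$. Integrating down from that point, we get
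\begin{equation}\label{D2u}
|D^2\bu(x)|\le Cx_n^{-1/2},\qquad|\nabla\bu(x)|+|\bu(x)|\le C .
\end{equation}
Let $x,y\in B_{1/2}^+$ with $\delta=|x-y|\le1/4$. Integrate $D^2\bu$ along the broken line with vertices
\begin{equation}\label{path}
x,\quad x+\delta e_n,\quad y+\delta e_n,\quad y,
\end{equation}
which lies in $B_{3/4}^+$. Each of the three segments contributes at most $C\delta^{1/2}$, so $|\nabla\bu(x)-\nabla\bu(y)|\le C|x-y|^{1/2}$. For $\delta>1/4$ this follows from \eqref{D2u}.
\end{proof}

The same integration shows that $\bu$ and $v$ are $C^{1,1/2}$ up to $B_1'$ in every $B_\rho^+$. In particular \eqref{thin} and \eqref{roots} hold at every point of $B_1'$.

\medskip
\noindent\textbf{Remark.} The exponent $1/2$ cannot be improved. Take $v=\operatorname{Re}(x_1+ix_n)^{3/2}$ and $\Phi=\frac25\operatorname{Im}(x_1+ix_n)^{5/2}$, and let
\[
\bu=\big(-(1-\theta)\nabla'\Phi,\;v\big)-\theta x_n\nabla v .
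\]
Then $\dv(\bu)=2(1-\theta)v_n$ and $Se_n=2\theta(v_ne_n-x_n\nabla v_n)$. This field satisfies \eqref{Lame}--\eqref{contact}, and $u^n=(x_1^+)^{3/2}$ on $\Pi$.

\section{Regularity of the Free Boundary}\label{secfb}

The function $T$ also describes $\Gamma$. Where $\nabla T\ne0$ the implicit function theorem applies. Where $\nabla T=0$, the iteration of the previous section continues and shows that the point is degenerate.

\begin{thm}\label{FB}
Let $\bu$ be a solution to the Signorini problem, let $x^0\in\Gamma$, and let $\ell$ be the first order Taylor polynomial of $\bu$ at $x^0$. Assume that for some $\beta<1$
\begin{equation}\label{nondeg}
\limsup_{r\to0}\ r^{-1-\beta}\sup_{B_r^+(x^0)}|\bu-\ell|>0 .
\end{equation}
Then near $x^0$ the free boundary is an $(n-2)$-dimensional $C^{1,1/2}$ graph in $\Pi$.
\end{thm}

The free boundary theorem of \cite{A} assumes that $r^{-3/2}(\bu-\ell)(x^0+rx)$ converges to a nonzero half-space profile. That assumption implies \eqref{nondeg} with $\beta=1/2$.

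\begin{proof}
After a translation and a dilation, $x^0=0$. Take $v$ from Proposition \ref{reduction}, so that $\Lambda=\{v=0\}\cap B_1'$. At the origin $v$ has a minimum on $B_1'$, so $\nabla'v(0)=0$. The origin is also a limit of points of $B_1'$ where $v>0$, so $v_n(0)=0$. Hence $T(0)=0$.

\smallskip
\textbf{Case 1: $\nabla T(0)\ne0$.} Since $T$ is even in $x_n$, the vector $\nabla T(0)$ lies in $\Pi$. By the implicit function theorem, near the origin $\{T=0\}\cap\Pi$ is a $C^{1,1/2}$ graph, with $T>0$ on one side and $T<0$ on the other. At points of $B_1'$ where $T>0$ we have $v_n<0$, and so $v=0$. At points where $T<0$ we have $\nabla'v\ne0$, and so $v>0$. Therefore this graph coincides with $\Gamma$ near the origin.

\smallskip
\textbf{Case 2: $\nabla T(0)=0$.} We show that \eqref{nondeg} fails. We claim that locally
\begin{equation}\label{Bk}
|D^2v(x)|\le C_\kappa|x|^{\kappa-1/2}x_n^{-1/2}
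\end{equation}
for $\kappa=1-2^{-m}$, $m=1,2,\dots$. For $\kappa=1/2$ this is Proposition \ref{scalar}.

Suppose that \eqref{Bk} holds for $\kappa$, and put $\kappa'=(1+\kappa)/2$. By \eqref{gbound} and Lemma \ref{linear}(b), $|\nabla T|\le C|x|^\kappa$, and so $|T|\le C|x|^{2\kappa'}$. By \eqref{roots}, $|\nabla v|\le C|x|^{\kappa'}$ on $B_\rho'$. Lemma \ref{linear}(d) extends this bound to $B_\rho^+$. Thus for $r\le1/2$ the functions $r^{-1-\kappa'}v(r\,\cdot)$ solve the thin obstacle problem and have uniformly bounded gradients in $B_1^+$. Proposition \ref{scalar}, applied to them with $r=4|x|$, gives
\[
|D^2v(x)|\le Cr^{\kappa'-1}(x_n/r)^{-1/2}\qquad\text{for }x\in B_{1/8}^+.
\]
This is \eqref{Bk} for $\kappa'$ near the origin. Away from the origin it follows from the case $\kappa=1/2$. The claim is proved.

Fix such a $\kappa>\beta$. Interior estimates, \eqref{Bk} and \eqref{repr} give
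\[
|\partial_nD^2\bu|\le C|x|^{\kappa-1/2}x_n^{-3/2}\le C\big(|x'|^{\kappa-1/2}x_n^{-3/2}+x_n^{\kappa-2}\big).
\]
Integrating in $x_n$ as for \eqref{D2u}, we get $|D^2\bu|\le C|x|^{\kappa-1/2}x_n^{-1/2}$. Integrating along \eqref{path} with $y=0$, we get $|\nabla\bu(x)-\nabla\bu(0)|\le C|x|^\kappa$. Hence $|\bu-\ell|\le C|x|^{1+\kappa}$, which contradicts \eqref{nondeg}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{linear}}

\textbf{Parts (a) and (b).} Let $N$ be the fundamental solution of the Laplacian. Replace $g$ by $g\chi_{B_\rho}$ and put $P=N*g$. Then $T-P$ is harmonic in $B_\rho$ and bounded in $L^1(B_\rho)$, so it suffices to estimate $P$.

Let $j\in\{0,1\}$, $\delta=|x-y|$ and $t(z)=\min(|x-z|,|y-z|)$. Then
\[
|D^jN(x-z)-D^jN(y-z)|\le Ct^{2-n-j}\cdot
\begin{cases}
\delta/t&\text{if }t\ge\delta,\\
\log(2\delta/t)&\text{if }t<\delta.
\end{cases}
\]
For $m\in\mathbb Z$ let $M_m$ be the integral of $|g|$ over $\{2^m\delta\le t<2^{m+1}\delta\}$. This set is contained in two balls of radius $2^{m+1}\delta$, centred at $x$ and $y$.

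In (a), let $j$ be the integer part of $s$. We have $M_m\le C(2^m\delta)^{n-2+s}$, and so
\[
|D^jP(x)-D^jP(y)|\le C\delta^{s-j}\Big(\sum_{m\ge0}2^{m(s-j-1)}+\sum_{m<0}|m|2^{m(s-j)}\Big)\le C\delta^{s-j}.
\]
The same decomposition around a single point bounds $P$ and $D^jP$ in $B_1$.

In (b), part (a) with $s=3/2$ shows that $T\in C^1$. Take $j=1$ and $y=0$. Now $M_m\le C(2^m\delta)^{n-1+\kappa}$ for $m\ge0$, and $M_m\le C\delta^{\kappa-1/2}(2^m\delta)^{n-1/2}$ for $m<0$. Hence
\[
|\nabla P(x)-\nabla P(0)|\le C\delta^\kappa\Big(\sum_{m\ge0}2^{m(\kappa-1)}+\sum_{m<0}|m|2^{m/2}\Big)\le C\delta^\kappa .
\]

\textbf{Parts (c) and (d).} Choose $\eta\in C_c^\infty(B_1')$ with $\eta=1$ on $B_\rho'$, and let $Q$ be the Poisson integral of $\eta f_0$ in the upper half space. Then $f-Q\in W^{1,2}(B_\rho^+)$ has zero trace on $B_\rho'$, so it extends to an odd harmonic function in $B_\rho$. In a smaller ball its gradient is bounded by $C$ and its modulus by $Cx_n$. It therefore suffices to estimate $Q$.

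The Poisson kernel is $c_nx_n|x-y|^{-n}$ for $y\in\Pi$. It has integral one, and its gradient in $x$ is bounded by $C|x-y|^{-n}$. In (c) we subtract the constant $(\eta f_0)(x')$ from the boundary data and obtain
\[
|\nabla Q(x)|\le C\int_\Pi\frac{|x'-y|^\alpha}{|x-y|^n}\,dy=Cx_n^{\alpha-1}.
\]
In (d) we use $|y|^\alpha\le|x'|^\alpha+|x'-y|^\alpha$ and the same integral, and obtain $|Q(x)|\le C(|x'|^\alpha+x_n^\alpha)$. \qed

\end{document}
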